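\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\IF}{\mathbb F}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\head}{\hline No. & polynomial & $(r/s;\Phi_{r/s})$ & $\gamma$ & real roots & $d$ & $N(\gamma)$\\ \hline}

\title{The $(4,p)$-arithmetic hyperbolic lattices:\\ a short existence proof and a corrected count.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Martin, Salehi and Yamashita have listed the arithmetic lattices in $PSL(2,\IC)$ generated by elements of orders $4$ and $p$. We give a short proof that the groups on a corrected list are arithmetic lattices. It shows that their main theorem is false as stated: for $p=3$ there are at least twelve commensurability classes, where ten groups are claimed. We do not prove that the corrected list is complete. In place of their bounds $p\le 6$ and $[k\G:\IQ]\le 4$ we obtain only $p\le 42$ and $[k\G:\IQ]\le 14$.
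\end{abstract}

\section{Introduction}

Maclachlan and Martin \cite{MM1} proved that only finitely many arithmetic Kleinian groups are generated by two elements of finite order. The programme of listing these groups, and their analogues with parabolic generators, has produced the following.
\begin{itemize}
\item Two parabolic generators give $4$ lattices \cite{GMM2}.
\item One parabolic and one elliptic generator give $14$ lattices \cite{CMMO}.
\item Two generators of finite order at least $6$ give $16$ lattices \cite{MM4}. The case of one generator of order $6$ is treated in \cite{MM3}.
\end{itemize}
The main theorem of Martin, Salehi and Yamashita \cite[Theorem 1.1]{MSY} concerns arithmetic lattices $\G=\langle f,g\rangle$ with generators of orders $4$ and $p$. It asserts that $p\le6$, that the invariant trace field $k\G$ has degree at most $4$, and that for $p=2,3,4,5,6$ there are respectively $54,10,27,1,5$ groups. We shall see that these counts cannot all be right.

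Replace the generators by suitable powers, and choose lifts, so that $\tr f=\sqrt2$ and $\tr g=y=2\cos\frac\pi p$. Put
\begin{equation}\label{par}
\kappa=\sqrt2\,y,\qquad v=-\tr fg,\qquad \gamma=\tr[f,g]-2=v^2+\kappa v+y^2-2 .
\end{equation}
Inverting $g$ exchanges the two values of $v$ with a given $\gamma$, so $p$ and $\gamma\ne0$ determine $\G$ up to conjugacy. Let $N_p$ be the number of values of $\gamma$, up to complex conjugation, for which $\G$ is an arithmetic lattice. These values are what the tables of \cite{MSY} enumerate.

\begin{theorem}\label{main}
Every row of the tables below defines an arithmetic lattice, and
\[ N_2\ge53,\qquad N_3\ge14,\qquad N_4\ge27,\qquad N_5\ge2,\qquad N_6\ge5 .\]
The lattices with $p=3$ lie in at least twelve commensurability classes. Moreover $N_2\le 2N_4-1$.
\end{theorem}

So the count of ten for $p=3$ fails however the groups are counted. If one counts values of $\gamma$, then the count for $p=5$ fails too, and the counts $54$ and $27$ contradict each other. In the other direction we have only the following.

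\begin{theorem}\label{bound}
If $\G$ is an arithmetic lattice, then $p\le42$ and $[k\G:\IQ]\le14$. For $p=2,4$ the degree is at most $7$.
\end{theorem}

\noindent{\bf What is not proved.} Theorem \ref{main} is the existence half of the classification, in corrected form. We have no simpler proof of the other half, namely that $p\le6$, that the degree is at most $4$, and that no further groups occur. We do not claim these statements, which in \cite{MSY} rest on computer searches. We know no counterexample to the first two.

\medskip

The simplification is in the proof of finite co-volume. In \cite{MSY} each group is matched with a two-bridge or Heckoid orbifold, guided by a conjectural classification and by numerical fundamental domains. Martin and Schillewaert \cite{MS} have since proved that classification for even orders, and shown that it can fail for odd orders. We avoid identifying the orbifold, except for three Coxeter tetrahedra. One extra relation makes $\G$ rigid. A rigid group of infinite co-volume contains a triangle group, and a triangle group forces a subfield of index two in $k\G$. Most of our fields have no such subfield.

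The ingredients are known. That an extra relation forces the conformal boundary to consist of turnovers is proved in \cite[\S2]{MS} from the density theorem. We use Thurston's dimension count, which produces a compact turnover. Elzenaar, Martin and Schillewaert \cite{EMS2} use triangle subgroups to narrow their search for thin groups. All but two of our parameters, and most of our slopes, are taken from \cite{MSY}, and many go back to \cite{GMMR,MM2,MM3,Zhang}. No result of \cite{MSY} is used in the proofs.

\medskip

In each row of the tables $v$ is a non-real root of the polynomial shown. The third column gives the trace $\Phi_{r/s}$ of a Farey word, defined in \S\ref{farey}, or marks a tetrahedral group. The integer $d$ is the square-free part of the discriminant of $k\G$, and $N$ is the norm from $k\G$ to $\IQ$.

For example, take No.~4 for $p=3$. Here $k\G$ is generated by a root $u=\sqrt2v$ of $u^3-4u+4$, and the word of slope $1/5$ has order four. A cubic field has no subfield of index two, so $\G$ is a lattice.

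\subsection{Five $(4,6)$ lattices.}
Here $\kappa=\sqrt6$.
\begin{center}\footnotesize
\begin{tabular}{|c|l|c|c|c|c|c|}\head
1&$v^2+\kappa v+2$&Tet&$-1$&&$-3$&1\\
2&$v^2+1$&$(3/10;2)$&$2.45i$&&$-6$&6\\
3&$v^3+\kappa v^2+3v+\kappa$&$(3/8;2)$&$-1.30+1.81i$&$-1.535$&$-6$&$-2$\\
4&$v^3+\kappa v^2+4v+\kappa$&$(5/12;2)$&$-2.29+1.35i$&$-0.951$&$-51$&$-3$\\
5&$v^4+\kappa v^3+2v^2+\kappa v+2$&$(7/24;2)$&$0.36+2.88i$&$-1.723,-1.058$&$-67$&1\\ \hline
\end{tabular}
\end{center}

\subsection{Two $(4,5)$ generating pairs.}
Here $y=(1+\sqrt5)/2$. The second pair is absent from \cite{MSY}. We do not claim that it generates a different group from the first.
\begin{center}\footnotesize
\begin{tabular}{|c|l|c|c|}\hline
No.&polynomial&$\sqrt2\,v$&$\gamma$\\ \hline
1&$v^2+\kappa v+y$&$-y+\sqrt{1-y}$&$-1$\\
2&$v^2+\sqrt2(y-1)v+1$&$1-y+\sqrt{-y}$&$-1+\sqrt{-y}$\\ \hline
\end{tabular}
\end{center}

\subsection{Fourteen $(4,3)$ generating pairs.}
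Here $\kappa=\sqrt2$. The three starred groups are said in \cite{MSY} to have infinite co-volume, and No.~14 is not in the table there.
\begin{center}\footnotesize
\begin{tabular}{|c|l|c|c|c|c|c|}\head
1&$v^2+\kappa v+1$&$(1/2;0)$&$-2$&&$-1$&4\\
2&$v^2-\kappa v+1$&$(1/4;0)$&$2i$&&$-1$&4\\
3&$v^2+1$&$(3/8;2)$&$-2+1.41i$&&$-2$&6\\
$4^*$&$v^3-2v+\kappa$&$(1/5;\sqrt2)$&$0.77+1.12i$&$-1.685$&$-11$&$-1$\\
5&$v^3+\kappa v^2+\kappa$&$(1/3;0)$&$-1.39+1.56i$&$-1.834$&$-35$&$-1$\\
6&$v^3+\kappa$&$(7/24;2)$&$-0.84+2.47i$&$-1.122$&$-3$&$-9$\\
7&$v^3+\kappa v^2+2v+\kappa$&$(5/12;2)$&$-2.77+1.12i$&$-0.916$&$-11$&$-13$\\
$8^*$&$v^4+\kappa v^3-v^2+1$&$(1/4;1)$&$-0.10+1.47i$&$-1.798,-0.820$&$-61$&1\\
$9^*$&$v^4-3v^2+\kappa v+1$&$(1/6;1)$&$1.78+1.08i$&$-1.863,-0.394$&$-89$&1\\
10&$v^4+\kappa v^3+v^2+\kappa v-1$&$(2/5;0)$&$-2.56+1.35i$&$-1.592,\ 0.448$&$-211$&1\\
11&$v^4+2\kappa v^3+3v^2+2\kappa v+1$&Tet&$-2.21+0.98i$&$-1.883,-0.531$&$-7$&1\\
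12&$v^4+\kappa v^3+\kappa v+1$&$(3/10;2)$&$-1+2.06i$&$-1.700,-0.588$&$-1$&4\\
13&$v^4+2\kappa v^3+4v^2+3\kappa v+1$&$(7/16;2)$&$-3.11+0.83i$&$-1.741,-0.308$&$-131$&6\\
14&$v^4-2v^2+\kappa v+1$&$(5/24;2)$&$1.09+2.12i$&$-1.579,-0.450$&$-155$&6\\ \hline
\end{tabular}
\end{center}

\subsection{Twenty-seven $(4,4)$ generating pairs.}
Here $\kappa=2$. The $(4,2)$ lattices have commutator parameters $v$ and $-2-v$, for $v$ in this table.
\begin{center}\footnotesize
\begin{tabular}{|c|l|c|c|c|c|c|}\head
1&$v^2+2v+2$&$(1/2;0)$&$-2$&&$-1$&4\\
2&$v^2+v+1$&$(2/5;2)$&$-1.5+0.87i$&&$-3$&3\\
3&$v^2+1$&$(1/3;0)$&$-1+2i$&&$-1$&5\\
4&$v^2+v+2$&$(5/12;2)$&$-2.5+1.32i$&&$-7$&8\\
5&$v^2-v+1$&$(4/15;2)$&$0.5+2.60i$&&$-3$&7\\ \hline
6&$v^3+2v^2+v+1$&$(1/3;1)$&$-0.78+1.31i$&$-1.755$&$-23$&$-1$\\
7&$v^3+v^2-v+1$&$(1/4;1)$&$0.65+1.72i$&$-1.839$&$-11$&$-1$\\
8&$v^3+v^2+1$&$(2/7;2)$&$-0.11+1.95i$&$-1.466$&$-31$&$-3$\\
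9&$v^3+3v^2+4v+3$&$(3/7;2)$&$-2.23+0.79i$&$-1.682$&$-31$&$-3$\\
10&$v^3+2v^2+2v+2$&$(3/8;2)$&$-1.65+1.72i$&$-1.544$&$-11$&$-4$\\
11&$v^3-v+1$&$(2/9;2)$&$1.45+1.87i$&$-1.325$&$-23$&$-5$\\
12&$v^3+2v^2+3v+1$&$(4/9;2)$&$-2.66+0.56i$&$-0.430$&$-23$&$-5$\\
13&$v^3+3v^2+5v+4$&$(9/20;2)$&$-3.10+0.67i$&$-1.453$&$-59$&$-8$\\
14&$v^3+v^2+2v+1$&$(8/21;2)$&$-2.09+2.05i$&$-0.570$&$-23$&$-7$\\
15&$v^3-2v+2$&$(5/24;2)$&$2.20+2.22i$&$-1.769$&$-19$&$-4$\\
16&$v^3+v^2+2$&$(7/24;2)$&$-0.24+2.77i$&$-1.696$&$-29$&$-4$\\
17&$v^3+2v^2+2v+3$&$(11/30;2)$&$-1.83+2.32i$&$-1.811$&$-139$&$-3$\\
18&$v^3+v^2+v+2$&$(19/60;2)$&$-1.06+2.83i$&$-1.353$&$-83$&$-8$\\ \hline
19&$v^4+v^3-2v^2+1$&$(1/5;1)$&$2.04+1.44i$&$-1.905,-0.671$&$-283$&1\\
20&$v^4+3v^3+4v^2+4v+1$&$(2/5;1)$&$-2.08+1.42i$&$-1.848,-0.339$&$-331$&1\\
21&$v^4+2v^3+v^2+2v+1$&$(3/10;2)$&$-0.5+2.36i$&$-1.883,-0.531$&$-7$&1\\
22&$v^4+v^3-3v^2-v+3$&$(3/17;2)$&$3.10+1.60i$&$-1.857,-1.265$&$-491$&3\\
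23&$v^4+2v^3+2v^2+3v+1$&$(6/17;2)$&$-1.40+2.51i$&$-1.664,-0.408$&$-491$&3\\
24&$v^4+v^3-v^2+v+1$&$(4/17;2)$&$1.15+2.51i$&$-1.722,-0.581$&$-3$&3\\
25&$v^4-4v^2+v+3$&$(7/51;2)$&$4.55+1.10i$&$-1.926,-0.809$&$-731$&3\\
26&$v^4+3v^3+5v^2+5v+1$&$(22/51;2)$&$-2.95+1.23i$&$-1.585,-0.257$&$-731$&3\\
27&$v^4-2v^2+v+1$&$(16/85;2)$&$2.77+2.06i$&$-1.490,-0.525$&$-283$&7\\ \hline
\end{tabular}
\end{center}

\section{Total degree bounds.}

Until \S\ref{two} we assume $p\ge3$.

\subsection{The standard representation.}
With $\zeta=e^{i\pi/4}$ and $\eta=e^{i\pi/p}$, an irreducible pair with parameter $v$ is conjugate to
\begin{equation}\label{rep}
f=\begin{pmatrix}\zeta&1\\0&\bar\zeta\end{pmatrix},\qquad
g=\begin{pmatrix}\eta&0\\-v-\zeta\eta-\bar\zeta\bar\eta&\bar\eta\end{pmatrix}.
\end{equation}
We say that $\G$ {\it has an extra relation} if $\IZ_4*\IZ_p\to\G$ is not injective. Every lattice has one, since it is not virtually free.

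If $\delta+i\theta$ is the complex distance between the axes, then
\[ v+\tfrac\kappa2=\pm\sqrt2\sin\tfrac\pi p\,\cosh(\delta+i\theta),\qquad \gamma=2\sin^2\tfrac\pi p\,\sinh^2(\delta+i\theta).\]
By the ping-pong estimate of \cite{GMM1}, there is no extra relation when $\sin\frac\pi4\sin\frac\pi p\cosh\delta\ge1+\cos\frac\pi4\cos\frac\pi p$. So an extra relation implies
\begin{equation}\label{disc}
|v+\tfrac\kappa2|\le2+\tfrac\kappa2,\qquad |\gamma|\le(2+\tfrac\kappa2)^2<11.66 .
\end{equation}

\subsection{Arithmetic restrictions.}
For non-elementary $\G$ the invariant trace field and quaternion algebra are
\[ k=k\G=\IQ(y^2,\kappa v),\qquad A\G=\left(\frac{-4,\,2y^2\gamma}{k}\right)\cong\left(\frac{-1,\,y^2\gamma}{k}\right),\]
see \cite[\S\S3.5, 3.6]{MR}. Every trace is an integer polynomial in $\sqrt2,y,v$. The usual criterion therefore takes the following form.

\begin{theorem}[{\cite[Theorem 4.3]{GMMR}, \cite[Theorem 8.3.2]{MR}}]\label{id}
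Let $\G$ be non-elementary. Suppose that $v$ is an algebraic integer, that $k$ has exactly one complex place, and that $\sigma(\gamma)<0$ for every real embedding $\sigma$ of $k$. Then $\G$ is a subgroup of an arithmetic lattice. Conversely, these conditions hold if $\G$ is an arithmetic lattice.
\end{theorem}

\subsection{Proof of Theorem \ref{bound}.}
This is the norm argument of \cite[\S2]{MSY} with a better, classical, auxiliary polynomial. Let $n=[k:\IQ]$ and
\[ Q(x)=x^4(1-x^2)^2(2x^2-1).\]
On $[-1,1]$ we have $Q^2=q^4(1-4q)\le5^{-5}$, where $q=x^2(1-x^2)$. Let $\alpha\ne0,\pm1$ be an integer of $k$ whose real embeddings lie in $[-1,1]$. Since $|N(Q(\alpha))|\ge1$,
\begin{equation}\label{norm}
5^{5(n-2)/4}\le|Q(\alpha)| .
\end{equation}
If $|\alpha|\le12.66$, the right side is less than $2.2\times10^{11}<5^{65/4}$, so $n\le14$. If $|\alpha|\le3$, it is at most $153900<5^{15/2}$, so $n\le7$.

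The identity $y^2(2\gamma+4-y^2)=(\kappa v+y^2)^2$ and Theorem \ref{id} give
\[ -2<\tfrac12\sigma(y^2)-2\le\sigma(\gamma)<0 \]
at each real embedding. If $\gamma\ne-1,-2$, take $\alpha=\gamma+1$ and use (\ref{disc}). If $\gamma=-1$ or $-2$, then $\sigma(y^2)\le2$ and we take $\alpha=y^2-1$. Should this be $0$ or $\pm1$, the same identity gives $n=2$. Thus always $n\le14$.

The real field $\IQ(y^2)$ is a proper subfield of $k$ of degree $\varphi(p)/2$. Hence $\varphi(p)\le14$, and so $p\le42$. For $p=4$ take $\alpha=v+1$, which is non-real and satisfies $\alpha^2=\gamma+1$ and $|\alpha|\le3$. The case $p=2$ reduces to $p=4$ by \S\ref{two}. \eop

In particular each $N_p$ is finite, as the degree of $\gamma$ and all its conjugates are bounded.

\section{Relations and triangle groups.}

\begin{lemma}\label{rigid}
Let $\G$ be discrete and non-elementary, with an extra relation. Then $\G$ is a lattice or contains a cocompact Fuchsian triangle group.
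\end{lemma}
\pf Evaluated on (\ref{rep}), the extra relator is a matrix of polynomials in $v$. By (\ref{disc}) it is not identically $\pm I$, so it equals $\pm I$ for only finitely many $v$. The traces of $f$ and $g$ cannot vary continuously. Hence every representation of $\G$ near the inclusion is conjugate to it.

By tameness (for orbifolds see \cite[\S5]{AOPSY}), $\IH^3/\G$ is the interior of a compact orbifold $O$. Its boundary components have non-positive Euler characteristic, and the Euclidean ones are cusps. Let the $i$th component have genus $g_i$ and $m_i$ cone points. Suppose the singular set has $V$ vertices, $E$ arcs and $c$ circles, and let $M$ be its exterior. Then
\[ 2E=3V+\sum m_i,\qquad -2\chi(M)=-\chi(\partial M)=V+\sum(2g_i-2+m_i).\]

The holonomy $\pi_1M\to\G$ lifts to $SL(2,\IC)$ because $M$ is parallelisable \cite{Cu}. It is irreducible, and no boundary torus has image in $\{\pm I\}$. Under these hypotheses Thurston's bound \cite[Proposition 3.2.1]{CS} says that the character variety has local dimension at least $-3\chi(M)$ plus the number of boundary tori. There are at least $c$ such tori. Fixing the traces of the $E+c$ meridians therefore leaves dimension at least
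\[ -3\chi(M)-E=\sum(3g_i-3+m_i).\]

Representations with these meridian traces descend to projective representations of $\G$, each of which has finitely many lifts. By the first paragraph the dimension is zero. Each summand is non-negative, so each boundary component is a torus or a sphere with three cone points. If all are Euclidean, the volume is finite. Otherwise one is a hyperbolic turnover. This has no essential simple closed curve, so it is incompressible and its group embeds in $\G$. \eop

The next lemma is a case of the theory of Fuchsian subgroups in \cite[\S9.5]{MR}.

\begin{lemma}\label{field}
Let $p\in\{3,4,6\}$, let $\G$ satisfy the conditions of Theorem \ref{id}, and let $\Delta<\G$ be a Fuchsian triangle group. Then $[k:k\Delta]=2$, and $N(\gamma)$ is a sum of two squares.
\end{lemma}
\pf Put $F=k\Delta\subset\IR$. Then $A\G=A\Delta\otimes_Fk$, and $A\Delta$ splits over $\IR$. As $A\G$ ramifies at every real place, no embedding of $k$ extending $F\subset\IR$ is real. Hence $[k:F]=2$.

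The corestriction of $A\G$ to $F$ is now twice the Brauer class of $A\Delta$, which is trivial. By the projection formula its corestriction to $\IQ$ is $(-1,N(y^2\gamma))$, so this algebra splits. Finally $N(y^2)$ is a square, because $y^2\in\IZ$ and $k$ has even degree. \eop

\section{Finding the groups.}

\subsection{Discreteness.}
Every row satisfies the conditions of Theorem \ref{id}. The group is non-elementary, since $\gamma\ne0$, $fg$ is loxodromic and neither generator is a half-turn. Visibly $v$ is an algebraic integer.

For $p=3,4,6$, the polynomial shown rescales to a monic polynomial over $\IZ$ for $\kappa v$. Its discriminant is negative and its degree is at most four, so it has one pair of non-real roots. It is irreducible, because neither a real root nor the sum of two real roots is an integer. The listed real roots lie in the interval where $\gamma<0$. For $p=3,4,6$ this is, to three places, $(-1.932,0.518)$, $(-2,0)$ and $(-1.932,-0.518)$.

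For $p=5$, $k$ is generated over $\IQ(\sqrt5)$ by $\sqrt{1-y}$ or $\sqrt{-y}$. Each radicand is negative with positive conjugate. The real embeddings send $\gamma$ to $-1$ and to $-1\pm\sqrt{y-1}$ respectively, and these are negative.

It remains to prove that the co-volumes are finite.

\subsection{Farey words.}\label{farey}
Map the group $\langle A,B,C,D: ABCD=1\rangle$ of the four-holed sphere onto $\IZ_4*\IZ_p$ by sending the generators to $f^{-1},f,g,g^{-1}$. Let $W_{r/s}$ be the image of the simple closed curve of slope $r/s$, where $AB$, $BC$, $AC$ have slopes $1/0$, $0/1$, $1/1$. The curve bounds a pair of pants, so $W_{r/s}=ab$ with $a$ conjugate to $f^{\pm1}$. The factor $b$ is conjugate to $f^{\pm1}$ for even $s$ and to $g^{\pm1}$ for odd $s$.

The traces $\Phi_{r/s}=\tr W_{r/s}$ begin with $\Phi_{1/0}=2$, $\Phi_{0/1}=-v$ and $\Phi_{1/1}=\kappa+v$. For Farey neighbours they obey Fricke's recursion (see \cite{EMS1} or \cite[(2.4)]{Ma}):
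\begin{equation}\label{rec}
\Phi_{\frac{r+r'}{s+s'}}+\Phi_{\frac rs}\Phi_{\frac{r'}{s'}}+\Phi_{\frac{r-r'}{s-s'}}=
\begin{cases}2+y^2,& s+s'\text{ even},\\ 2\kappa,& s+s'\text{ odd}.\end{cases}
\end{equation}
Thus $\Phi_{r/s}$ has degree $s$ in $v$. For instance
\begin{gather*}
\Phi_{1/2}=2+\gamma,\qquad \Phi_{1/3}=\kappa+v+\gamma v,\qquad \Phi_{1/4}=2+\gamma v^2,\\
\Phi_{1/5}=\kappa+v+\gamma v(v^2-1),\qquad \Phi_{1/6}=2+\gamma(v^2-1)^2 .
\end{gather*}

Each tabulated trace is an exact identity, obtained by at most twelve applications of (\ref{rec}) modulo the polynomial of its row. For the four disputed rows with $p=3$ we have
\begin{align*}
\Phi_{1/5}-\kappa&=v(v+\kappa)(v^3-2v+\kappa),& \Phi_{1/4}-1&=v^4+\kappa v^3-v^2+1,\\
\Phi_{1/6}-1&=v(v+\kappa)(v^4-3v^2+\kappa v+1),& \Phi_{1/5}-\Phi_{0/1}&=(v+\kappa)(v^4-2v^2+\kappa v+1).
\end{align*}
In the last case $\Phi_{1/5}=\Phi_{0/1}$, and the recursion then retraces its steps:
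\[ \Phi_{2/9}=\Phi_{1/3},\qquad\Phi_{3/14}=\Phi_{1/2},\qquad\Phi_{4/19}=\Phi_{1/1},\qquad\Phi_{5/24}=\Phi_{1/0}=2 .\]
Most of the long calculations are halved in this way. To get trace $2$ at a slope in the first line below, it suffices to check that the two slopes beneath it have equal traces.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}\hline
3/8&5/12&4/15&5/24&7/24&7/16&9/20&8/21&11/30&19/60&16/85\\ \hline
1/3&2/5&1/4&1/5&2/7&2/5&3/7&2/5&3/8&4/13&2/11\\
0/1&0/1&0/1&0/1&0/1&1/3&1/3&1/2&1/2&2/7&1/6\\ \hline
\end{tabular}
\end{center}
The other denominators above $10$ occur in Nos.~22--26 for $p=4$. There the last step uses the following values.
\begin{center}\small
\begin{tabular}{|c|l|}\hline
22&$\Phi_{1/5}=v^3+2v^2-v-1,\quad\Phi_{1/6}=2-v-v^2,\quad\Phi_{2/11}=v+v^2$\\
23&$\Phi_{1/3}=2+v(v+1)^2,\quad\Phi_{4/11}=2-2v^2-v^3,\quad\Phi_{5/14}=-v(v+1)^2$\\
24&$\Phi_{1/4}=-1/v,\quad\Phi_{2/9}=2-2v^2-v^3,\quad\Phi_{3/13}=1+v-v^2-v^3$\\
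25&$\Phi_{1/7}=v^3+v^2-3v-1,\quad\Phi_{4/29}=2-\Phi_{3/22}=v^3+v^2-2v$\\
26&$\Phi_{3/7}=1+v+v^2,\quad\Phi_{16/37}=-v^3-4v^2-5v,\quad\Phi_{19/44}=1-v-v^2$\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{rel}
In every row with a slope, $\G$ has an extra relation.
\end{lemma}
\pf The word $W_{r/s}$ has infinite order in $\IZ_4*\IZ_p$, since its trace polynomial is not constant. If its tabulated trace lies in $(-2,2)$, it has finite order in the discrete group $\G$.

Otherwise the trace is $2$, and in all such rows $s$ is even or $p=4$. Then $W_{r/s}=ab$ with $\tr a=\tr b=\sqrt2$. So $\tr[a,b]=2$, and $\langle a,b\rangle$ is soluble in $\G$. In the free product, $a$ and $b$ fix different vertices of the Bass--Serre tree and generate $\IZ_4*\IZ_4$, which is not soluble. \eop

\subsection{Excluding triangle groups.}
Suppose a row with a slope is not a lattice. By Lemmas \ref{rigid} and \ref{rel} it contains a cocompact triangle group $\Delta$.

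Lemma \ref{field} excludes every cubic row, and every row with $N(\gamma)\in\{3,6,7\}$. It also excludes Nos.~8, 9, 10 for $p=3$, Nos.~19, 20 for $p=4$, and No.~5 for $p=6$. Indeed, after rescaling, their resolvent cubics are
\begin{gather*}
x^3+x^2-4x-6,\qquad x^3+3x^2-4x-14,\qquad x^3-x^2+6x-4,\\
x^3+2x^2-4x-9,\qquad x^3-4x^2+8x-9,\qquad x^3-2x^2-2x-2 .
\end{gather*}
None has an integer root, so none of these quartic fields has a quadratic subfield.

Seven rows remain, and congruences dispose of them. Modulo a prime dividing $\gamma$, the traces of $f$, $g$ and $fg$ are those of a pair of diagonal matrices, over an extension of the residue field, and of their product. The trace of every word is then that of the same word in this diagonal pair.

\medskip
\noindent{\it Nos.~1, 2 for $p=3$ and Nos.~1, 3, 4 for $p=4$.} Here $k$ is quadratic, so $k\Delta=\IQ$. All traces lie in $k(\sqrt2)$, whose real subfield is $\IQ(\sqrt2)$. So the torsion has orders $2,3,4$, and $\Delta$ has type $(3,3,4)$, $(3,4,4)$ or $(4,4,4)$. The product of the three vertex traces lies in $k\Delta$, which leaves $(3,4,4)$. The generators of that group have commutator trace $5$. Diagonal matrices commute, so every prime dividing $\gamma$ divides $5-2$. But $N(\gamma)$ is $4$, $5$ or $8$.

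\medskip
\noindent{\it No.~12 for $p=3$.} Here $\sqrt2(v+1/v)=\sqrt5-1$, so $k\Delta=\IQ(\sqrt5)$. The vertex orders lie in $\{2,3,4,5,6,10\}$. One of them is $5$ or $10$, as otherwise $k\Delta\subset\IQ(\sqrt2,\sqrt3)$. So some trace $t$ satisfies $t^2\pm t=1$. Since $N(\gamma)=4$, a prime above $2$ divides $\gamma$. Modulo this prime the eigenvalues of $f$ and $g$ are cube roots of unity, so all traces are $0$ or $1$. This contradicts the equation for $t$.

\medskip
\noindent{\it No.~21 for $p=4$.} Here $v^2+(1-\sqrt2)v+1=0$. Thus $k$ contains all traces and has real subfield $\IQ(\sqrt2)$. As above, $\Delta$ has an element of order three or is of type $(4,4,4)$.

The ideal $(\sqrt2)$ is prime in $k$, with residue field $\IF_4$. As $\gamma$ is a unit, the order spanned by $1,f,g,fg$ reduces to $M_2(\IF_4)$. There $f$ and $g$ are involutions whose product has trace outside $\IF_2$, and so has order five. The image of $\G$ is therefore dihedral of order ten. It has no element of trace $1$, so $\G$ has no element of order three.

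If $h=1+\sqrt2m$ with $m$ in the order and $\det h=1$, then $\tr h=2-2\det m\ne\pm\sqrt2$. So every element of order four has non-trivial image of trace zero, that is, a reflection. A product of three reflections is not the identity, which excludes $(4,4,4)$.

\medskip
Hence every row with a slope is a lattice.

\subsection{Tetrahedral groups and $p=5$.}
These groups are well known, compare \cite{MM2,MS}. Take the Coxeter tetrahedron with reflections $r_i$ and labels
\[ m_{12}=4,\qquad m_{23}=3,\qquad m_{34}=p,\qquad m_{13}=m_{24}=2,\]
where $m_{14}=2$ for $p=5,6$ and $m_{14}=3$ for $p=3$. All three are hyperbolic of finite volume \cite[\S4.7]{MR}. Put $f=r_1r_2$ and $g=r_3r_4$. The rotation subgroup $S\cong S_4$ of $\langle r_1,r_2,r_3\rangle$ is generated by $f$ and any of its elements of order three. Also $S$ and $g$ generate the whole orientation preserving subgroup. So it suffices to find an element of order three in $S\cap\langle f,g\rangle$.

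For $p=5,6$ take $f^{-1}gfg^{-1}=(r_2r_3)^2$. It is a product of two elements of trace $\sqrt2$ in a finite group, so its trace is non-negative and equals $1$. Thus $\gamma=-1$, which gives No.~1 in both tables.

For $p=3$ the Coxeter relations give
\[ w=gf^{-1}g^{-1}f=(r_3r_2r_1)(r_4r_3r_2).\]
Conjugation by $r_4r_3r_2$ takes $r_3r_4$ to $r_2r_3$, so $wgw^{-1}\in S$. To find the parameter, recall that the trace of $h$ in $SO(3,1)$ is $|\tr h|^2$. Expanding the products of reflections gives $|\tr fg|^2=1+\sqrt2$ and $|\tr fg^{-1}|^2=1$. After inverting $g$ we get $v+1/v+\kappa=1$, and squaring gives No.~11.

Finally take No.~2 for $p=5$. Then $\Phi_{1/3}=\kappa+v'$ with $v'=v(\gamma+1)$, and
\[ (\sqrt2v'+y)^2=-y(1-y)^2=1-y .\]
So $v'$ is a root of polynomial No.~1. The two factors of $W_{1/3}$ have orders $4$ and $5$, and their commutator parameter is therefore $-1$. The discrete group $\G$ contains the lattice they generate, and so is itself a lattice.

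\medskip
This proves the first assertion of Theorem \ref{main}. The values of $\gamma$ in each table are distinct, which gives the bounds for $p\ge3$. For $p=3$ the degree and $d$ distinguish twelve fields $k\G$, and hence twelve commensurability classes.

\section{The case $p=2$.}\label{two}

Let $h$ have order two, and put $g=hfh^{-1}$. Then $\langle f,g\rangle$ has index at most two in $\langle f,h\rangle$. One is an arithmetic lattice exactly when the other is, and then they have the same invariant trace field. Since $\tr fg+\tr fg^{-1}=2$,
\[ \tr[f,h]-2=-\tr fg=v .\]
Every complex $v$ arises in this way. So, as in \cite[\S5]{GMMR}, the commutator parameters of the $(4,2)$ lattices are exactly the solutions of $v(v+2)=\gamma$, where $\gamma$ is the parameter of a $(4,4)$ lattice.

Up to complex conjugation each $\gamma$ contributes at most two solutions, and exactly two if it is not real. The value $\gamma=-2$ contributes only one, since its solutions $-1\pm i$ are conjugate. Therefore
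\[ 2\cdot26+1\le N_2\le2N_4-1 ,\]
which completes the proof of Theorem \ref{main}. \eop

The fifty-fourth $(4,2)$ entry in \cite{MSY} is the real one, with $\tr[f,h]-2=-2$. By (\ref{par}) it has $\tr fh=0$, so it is the dihedral group of order eight.

\begin{thebibliography}{99}\small
\bibitem{AOPSY} H. Akiyoshi, K. Ohshika, J. Parker, M. Sakuma and H. Yoshida, {\it Classification of non-free Kleinian groups generated by two parabolic transformations}, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{CMMO} M. Conder, C. Maclachlan, G. Martin and E. O'Brien, {\it 2-generator arithmetic Kleinian groups III}, Math. Scand. 90 (2002).
\bibitem{Cu} M. Culler, {\it Lifting representations to covering groups}, Adv. Math. 59 (1986).
\bibitem{CS} M. Culler and P. Shalen, {\it Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. 117 (1983).
\bibitem{EMS1} A. Elzenaar, G. Martin and J. Schillewaert, {\it The combinatorics of Farey words and their traces}, arXiv:2204.08076.
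\bibitem{EMS2} A. Elzenaar, G. Martin and J. Schillewaert, {\it On thin Heckoid and generalised triangle groups in $PSL(2,\IC)$}, arXiv:2409.04438.
\bibitem{GMM1} F. Gehring, C. Maclachlan and G. Martin, {\it On the discreteness of the free product of finite cyclic groups}, Mitt. Math. Sem. Giessen 228 (1996).
\bibitem{GMM2} F. Gehring, C. Maclachlan and G. Martin, {\it Two-generator arithmetic Kleinian groups II}, Bull. London Math. Soc. 30 (1998).
\bibitem{GMMR} F. Gehring, C. Maclachlan, G. Martin and A. Reid, {\it Arithmeticity, discreteness and volume}, Trans. Amer. Math. Soc. 349 (1997).
\bibitem{MM1} C. Maclachlan and G. Martin, {\it 2-generator arithmetic Kleinian groups}, J. Reine Angew. Math. 511 (1999).
\bibitem{MM2} C. Maclachlan and G. Martin, {\it All Kleinian groups with two elliptic generators whose commutator is elliptic}, Math. Proc. Cambridge Philos. Soc. 135 (2003).
\bibitem{MM3} C. Maclachlan and G. Martin, {\it The $(6,p)$-arithmetic hyperbolic lattices in dimension 3}, Pure Appl. Math. Q. 7 (2011).
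\bibitem{MM4} C. Maclachlan and G. Martin, {\it The $(p,q)$-arithmetic hyperbolic lattices; $p,q\ge6$}, arXiv:1502.05453.
\bibitem{MR} C. Maclachlan and A. Reid, {\it The Arithmetic of Hyperbolic 3-Manifolds}, Springer, 2003.
\bibitem{Ma} G. Martin, {\it The axial distance spectrum in Kleinian groups}, arXiv:2612.49479.
\bibitem{MSY} G. Martin, K. Salehi and Y. Yamashita, {\it The $(4,p)$-arithmetic hyperbolic lattices, $p\ge2$, in three dimensions}, arXiv:2206.14174.
\bibitem{MS} G. Martin and J. Schillewaert, {\it Kleinian groups generated by two elliptics of even order}, arXiv:2611.28494.
\bibitem{Zhang} Q. Zhang, {\it Two Elliptic Generator Kleinian Groups}, PhD thesis, Massey University, 2010.
\end{thebibliography}
\end{document}
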